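\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\per}{per}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sP}{\#\mathsf P}
\newcommand{\PsP}{\mathsf P^{\#\mathsf P}}
\newcommand{\Zero}{\mathrm{ZERO}}

\title[The terms of a generic circulant determinant]{Deciding which terms occur in the determinant of a generic circulant matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=(x_{i+j})$ be the generic circulant matrix of order $n$. A monomial of degree $n$ occurs in $\per(A)$ exactly when its subscripts add up to $0$ mod $n$, and Thomas proved that the same test works for $\det(A)$ when $n$ is a prime power. We show that there is no efficient test for $\det(A)$ in general. Even when $n$ is twice a prime, deciding whether a monomial occurs is outside the polynomial hierarchy unless the hierarchy collapses. We also show that finding the sign of a coefficient, or its size to within a factor of two, is $\sP$-hard, even when $n$ is prime. It follows that exact boson sampling with the Fourier interferometer is classically hard unless the hierarchy collapses.
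\end{abstract}

\maketitle

\section*{Introduction}

Take indeterminates $x_0,\dots,x_{n-1}$, with subscripts read mod $n$. The generic circulant matrix of order $n$ is $A=(x_{i+j})$. For a tuple $b=(b_0,\dots,b_{n-1})$ of non-negative integers with sum $n$, put $x^b=\prod x_a^{b_a}$ and $b!=\prod b_a!$, and let $c(b)$ be the coefficient of $x^b$ in $\det(A)$. We would like to know when $c(b)$ is zero.

For the permanent the corresponding question has a short answer. By a theorem of Hall \cite{Hall}, $x^b$ occurs in $\per(A)$ if and only if
\begin{equation}\label{hall}
b_1+2b_2+\dots+(n-1)b_{n-1}\equiv 0\pmod n .
\end{equation}
Thomas \cite{Thomas} proved that if $n$ is a prime power then none of these terms cancels in $\det(A)$, and he raised the question of the converse. Colarte, Mezzetti, Mir\'o-Roig and Salat \cite{CMMS} proved the converse, using vanishing coefficients found by Malenfant \cite{Mal}. Formulas for $c(b)$ go back to Ore \cite{Ore} (see also \cite{Mal,YYS}), but in general they are exponentially long sums with cancellation. To find an efficient formula for the coefficients, and to decide which of them vanish, is stated as an open problem in \cite{CMMS}.

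The same numbers arise in quantum optics. Let $\xi$ be a primitive $n$-th root of unity. If one photon enters each port of the interferometer with matrix $n^{-1/2}(\xi^{ja})$, then the output pattern $b$ is observed with probability
\begin{equation}\label{prob}
b!\,c(b)^2/n^n .
\end{equation}
The necessity of \eqref{hall} is the zero-transmission law of Tichy et al.\ \cite{Tichy}. A complete law of this kind would be a criterion for $c(b)=0$.

We show that both parts of the problem in \cite{CMMS} have a negative answer, unless the polynomial hierarchy $\PH$ collapses. Our input is always the full list $b$, so polynomial time means time polynomial in the order $n$. Let $\Zero$ be the problem of deciding whether $c(b)=0$. Call a set $\cN$ of positive integers \emph{accessible} if, given $r$, one can find a member of $\cN$ between $r$ and a fixed polynomial in $r$, in time polynomial in $r$. The primes, the powers of $2$, and the doubles of the odd primes are examples.

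\begin{theorem}\label{t1}
Let $\cN$ be an accessible set of integers congruent to $2$ mod $4$. Then $\PsP\subseteq\NP^{\Zero}$, with oracle queries only at orders $n\in\cN$. If $\Zero$, restricted to these orders, lies in the $k$-th level of $\PH$, then $\PH$ collapses to its $(k+1)$-st level. If it lies in $\NP$, then $\PsP=\NP$.
\end{theorem}

So, barring a collapse, neither the presence nor the absence of a term can always be shown by a short, efficiently checkable certificate. This is true already for $n=2p$, although for $n=p$ the congruence \eqref{hall} decides everything. Our second theorem applies to orders of every kind, including those covered by Thomas's theorem.

\begin{theorem}\label{t2}
Let $\cN$ be any accessible set. Each of the following problems, for orders $n\in\cN$, is $\sP$-hard under polynomial-time Turing reductions:

\textup{(a)} decide whether $c(b)>0$;

\textup{(b)} find a rational number between $|c(b)|/2$ and $2|c(b)|$.
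\end{theorem}

\begin{corollary}
Let $\cN$ be accessible, and suppose that $\PH$ does not collapse to its third level. Then, for orders $n\in\cN$:

\textup{(i)} neither $|c(b)|$ nor $c(b)^2$ is a $\sP$ function;

\textup{(ii)} no randomized algorithm running in time polynomial in $n$ outputs each $b$ with probability within a factor of two of \eqref{prob}.
\end{corollary}

Part (i) excludes a cancellation-free counting rule for the coefficients. Part (ii) should be compared with the theorem of Aaronson and Arkhipov \cite{AA} on exact boson sampling. There the hard instance is built into the interferometer. Here there is just one experiment for each $n$.

The closest results that we know are the following. Ikenmeyer, Pak and Panova \cite{IPP} proved that vanishing of symmetric group characters is $\mathsf C_=\mathsf P$-complete, and our statements are modelled on theirs. Curticapean, Limaye and Srinivasan \cite{CLS} and Bl\"aser, Curticapean, Dutta and Jindal \cite{BCDJ} proved that monomial symmetric polynomials are $\mathsf{VNP}$-complete, by finding matchings in their expansion into power sums. We start from the same expansion. Their reductions, however, choose the values of the power sums, whereas $c(b)$ is, up to sign, the value of a monomial symmetric polynomial at one prescribed point, $(1,\xi,\dots,\xi^{n-1})$.

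The difficulty is that a family of many residues mod $n$ has exponentially many unintended zero-sum subfamilies, all of which contribute to $c(b)$. We can remove their contribution modulo a prime, much as Thomas isolates one term by its valuation, but this does not make a coefficient vanish. We therefore construct a coefficient that is a non-zero multiple of $\Psi-\gamma$. Here $\Psi$ is a hard quantity, unintended contributions included, and $\gamma$ is an integer of our choice.

The reduction in Theorem \ref{t1} has to guess $\gamma$, and we do not know whether $\Zero$ is $\NP$-hard under deterministic reductions. We also leave open its complexity at orders that are neither prime powers nor $2$ mod $4$.

\section*{Background on Symmetric Functions and Counting}

A \emph{family} is a finite indexed collection of elements of an abelian group. Members with different indices count as different, even if their values agree. A family is \emph{zero-sum} if its members add up to $0$; the empty family is zero-sum. For a family $X$ and a positive integer $N$, define
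\begin{equation}\label{phi}
\Phi_N(X)=\sum_\pi\ \prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\,N ,
\end{equation}
where $\pi$ runs over the set partitions of $X$ into zero-sum blocks. Thus $\Phi_N(\emptyset)=1$, and $\Phi_N(X)=0$ unless $X$ is zero-sum.

M\"obius inversion in the lattice of set partitions gives the classical expansion \cite{Dou}
\[
\sum_{j_1,\dots,j_T\text{ distinct}} z_{j_1}^{a_1}\cdots z_{j_T}^{a_T}
=\sum_\pi\ \prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\,p_{a(B)} ,
\]
where $\pi$ runs over all set partitions of $\{1,\dots,T\}$, $a(B)=\sum_{i\in B}a_i$, and $p_a=\sum_j z_j^a$. At the $N$-th roots of unity, $p_a$ is $N$ or $0$ according as $N$ divides $a$ or not. Hence, for a family $X=(a_1,\dots,a_T)$ in $\Z/N$,
\begin{equation}\label{char}
\Phi_N(X)=\sum_{\chi_1,\dots,\chi_T}\chi_1(a_1)\cdots\chi_T(a_T),
\end{equation}
summed over tuples of distinct characters of $\Z/N$. This is a labelled form of the expansion used in \cite{Thomas}.

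Let $S$ be the family in $\Z/n$ that contains each $a$ exactly $b_a$ times. From the factorization $\det(A)=(-1)^{\lfloor (n-1)/2\rfloor}\prod_j\sum_a\xi^{ja}x_a$ and \eqref{char}, we get
\begin{equation}\label{coef}
b!\,c(b)=(-1)^{\lfloor (n-1)/2\rfloor}\,\Phi_n(S).
\end{equation}

We shall build our families in $\Z^{11}$. Suppose that the absolute values of all coordinates of all members of $X$ add up to at most $H$, and that $N\ge(2H+1)^{11}$. Then the map
\begin{equation}\label{embed}
(z_1,\dots,z_{11})\longmapsto\sum_j z_j(2H+1)^{j-1}\bmod N
\end{equation}
creates no new zero-sum subfamilies. It therefore preserves $\Phi_N$ on $X$ and on all its subfamilies, and we may regard $X$ as a family in $\Z/N$.

We use three results from complexity theory, for which \cite{AB} is a general reference. Computing the permanent of a $0$--$1$ matrix is $\sP$-hard under polynomial-time Turing reductions (Valiant \cite{Val}). We have $\PH\subseteq\PsP$ (Toda \cite{Toda}). Every $\sP$ function can be approximated to within any fixed factor greater than $1$, with exponentially small probability of failure, in randomized polynomial time with an $\NP$ oracle (Stockmeyer \cite{Sto}).

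\section*{Two Families of Vectors}

Both reductions start from an $m\times m$ matrix $Q$ of zeros and ones, and determine $\per(Q)$. We may assume that $m\ge2$ and that no row or column of $Q$ is zero. Let $s$ be the number of ones in $Q$.

Choose $n\in\cN$ with $n\ge m^C$ and $n$ polynomial in $m$, where $C$ is a large absolute constant. We shall have $N=n/2$ in the first reduction and $N=n$ in the second. Call a quantity \emph{small} if it is bounded by a polynomial in $m+\log n$ that does not depend on $C$. If $C$ is large enough, then $N$ exceeds each of the finitely many small bounds that occur below. All our vectors will have small coordinates and all our families in $\Z^{11}$ will have small size, so \eqref{embed} will apply.

Let $\ell$ run over the first $m$ primes that exceed $m+\log_2n+3$ and do not divide $N(N+s)$. These primes are small, since $N(N+s)$ has $O(\log n)$ prime factors. Their product exceeds $m!$, so it is enough to find $\per(Q)$ modulo each of them. Fix one such $\ell$, and put
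\[
k=\ell-1,\qquad t=ks .
\]

The first family, $U$, lies in $\Z^8$ and encodes $Q$. It is a variant of the usual encoding of matching problems by numerical partition problems \cite{GJ}. Let row $i$ of $Q$ have $r_i$ ones, let column $j$ have $r_j'$ ones, and number the ones $f=1,\dots,s$. The members of $U$ are:
\begin{itemize}
\item for each $i$, $r_i$ \emph{row vectors} $(1,i,0,0,\delta,0,0,0)$, one with $\delta=1$ and the rest with $\delta=0$;
\item for each $j$, $r_j'$ \emph{column vectors} $(0,0,1,j,-\delta,0,0,0)$, one with $\delta=1$ and the rest with $\delta=0$;
\item for each $f$, $k-3$ copies of the \emph{padding vector} $(0,0,0,0,0,1,f,f^2)$;
\item for each $f$, the \emph{anchor} $-(1,i,1,j,0,k-3,(k-3)f,(k-3)f^2)$, where $(i,j)$ is the position of the $f$-th one.
\end{itemize}
Then $U$ is zero-sum and has $t$ members. Let $\nu$ be the number of its zero-sum subfamilies. This positive integer can be computed in time polynomial in $n$, by counting subfamilies according to their sum in $\Z/N$, one member at a time.

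Write $y^{(j)}=y(y+1)\cdots(y+j-1)$. For a zero-sum subfamily $E$ of $U$, define
\[
\Psi_E(y)=\sum_{B\subseteq E\text{ zero-sum}}y^{(|B|)}\,\Phi_N(E\setminus B).
\]
This is a monic polynomial of degree $|E|$ with integer coefficients.

\begin{lemma}\label{lU}
\textup{(i)} The size of each zero-sum subfamily of $U$ is a multiple of $k$, and in particular is even.

\textup{(ii)} Let $\kappa=\prod_i(r_i-1)!\prod_j(r_j'-1)!$. For each integer $y\not\equiv1\pmod\ell$,
\[
\Psi_U(y)\equiv(-N)^s\kappa\per(Q)\pmod\ell .
\]
\end{lemma}

\begin{proof}
By coordinates $1$, $3$ and $6$, a zero-sum subfamily with $h$ anchors has $h$ row vectors, $h$ column vectors and $(k-3)h$ padding vectors. This proves (i).

If $y\not\equiv1\pmod\ell$, then $\ell$ divides $y^{(j)}$ for all $j\ge k$. So $\Psi_U(y)\equiv\Phi_N(U)$. In \eqref{phi}, the weight of a block of size at least $2k$ is divisible by $\ell$. A block of size $k$ has weight $-(\ell-2)!\,N\equiv-N$, by Wilson's theorem. It remains to count the partitions of $U$ into zero-sum blocks of size $k$.

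Such a block has one anchor, say the $f$-th, at position $(i,j)$. By the last three coordinates, the numbers $f'$ of its padding vectors satisfy $\sum(f'-f)^2=0$, so these are the $k-3$ copies belonging to $f$. Its row vector belongs to $i$, its column vector belongs to $j$, and the two have the same $\delta$. Conversely, these conditions make a block zero-sum. In a partition, the anchors of the blocks with $\delta=1$ occupy the positions of a permutation matrix contained in $Q$. Given these positions, the vectors with $\delta=0$ can be assigned to the other anchors in $\kappa$ ways. So there are $\kappa\per(Q)$ partitions.
\end{proof}

Since $\ell$ divides neither $N$ nor $\kappa$, \emph{the value of $\Psi_U$ at any one integer $y\not\equiv1\pmod \ell$ determines $\per(Q)$ mod $\ell$.}

The second family, $V$, lies in $\Z^3$. It is designed to split into two zero-sum parts in a prescribed number of ways. It depends on a positive integer $M$ and on a list of pairs of integers $(i_1,e_1),\dots,(i_J,e_J)$. Its members are:
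\begin{itemize}
\item the \emph{fillers} $(0,1,f)$, for $1\le f\le M$;
\item the \emph{selectors} $(1,-i_j,-e_j)$, for $1\le j\le J$;
\item the vector $u=(-1,0,0)$;
\item the vector $u'$ that makes $V$ zero-sum.
\end{itemize}
Its size is $v=M+J+2$. Let $g(i,e)$ be the number of $i$-element subsets of $\{1,\dots,M\}$ with sum $e$.

A zero-sum subfamily containing neither $u$ nor $u'$ has no selectors, by the first coordinate, and so is empty, by the second. A zero-sum subfamily containing $u$ but not $u'$ will be called a \emph{half}. It consists of $u$, exactly one selector, say the $j$-th, and $i_j$ fillers whose last coordinates add up to $e_j$. Thus the $j$-th selector lies in $g(i_j,e_j)$ halves, each of size $i_j+2$.

The zero-sum subfamilies of $V$ are therefore $\emptyset$, $V$, the halves, and their complements. Neither a half nor its complement has a proper non-empty zero-sum subfamily. A selector with $(i_j,e_j)=(1,0)$ lies in no half. We call it a \emph{dummy}, and we use dummies to keep $J$ fixed in advance.

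\begin{lemma}\label{lV}
Let $2\le i\le M$. Each integer $\lambda$ with $0\le\lambda\le\binom Mi/(iM)$ is a sum of at most $1+i^2\ln M$ numbers $g(i,e)$ with $1\le e\le iM$, repetitions allowed. Such a sum can be found in time polynomial in $M$.
\end{lemma}

\begin{proof}
Let $e_0=i(i+1)/2$, so that $g(i,e_0)=1$. A subset with sum $e+1>e_0$ comes from a subset with sum $e$ by increasing one of its $i$ elements. So $g(i,e+1)\le i\,g(i,e)$ for $e\ge e_0$. The largest of the $g(i,e)$ is at least $\binom Mi/(iM)$. Hence, if $\lambda\ge1$, some $g(i,e)$ lies between $\lambda/i$ and $\lambda$. Subtract it and repeat. Each step multiplies the remainder by at most $1-1/i$, and $\lambda\le M^i$, which gives the bound on the number of steps. The numbers $g(i,e)$ are computed by dynamic programming.
\end{proof}

We put $U$ and $V$ in complementary coordinates of $\Z^{11}$, and write $X=U\cup V$ and $T=t+v$. A subfamily of $X$ is zero-sum exactly when its parts in $U$ and in $V$ both are. Suppose that $V'\subseteq V$ is zero-sum of size $y\ge1$, and that $B\subseteq U$ is zero-sum. As $|B|$ is even, the weight of the block $V'\cup B$ in \eqref{phi} is
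\begin{equation}\label{attach}
(-1)^{y-1}N\,(y-1)!\;y^{(|B|)} .
\end{equation}

\section*{Proof of Theorem 1}

Let $n=2N$ with $N$ odd, and identify $\Z/n$ with $\Z/2\times\Z/N$. We first describe the source of the cancellation.

\begin{lemma}\label{lW}
Let $X=(a_1,\dots,a_T)$ be any family in $\Z/N$, with $T$ even and $T\le N$, and give each $a_i$ a label $\varepsilon_i\in\Z/2$. Put $\alpha=N-T/2$. Let $S$ consist of the pairs $(\varepsilon_i,a_i)$, together with $\alpha$ copies of $(0,0)$ and $\alpha$ copies of $(1,0)$. Then $|S|=n$ and
\[
\Phi_n(S)=\sum_{Y\subseteq X}(-1)^{\varepsilon(Y)}\,W(|Y|)\,\Phi_N(Y)\,\Phi_N(X\setminus Y),
\]
where $\varepsilon(Y)$ is the sum of the labels in $Y$, and
\[
W(j)=(N-j)!\,(N-T+j)!\;[z^{N-j}](1-z^2)^\alpha .
\]
For $0\le j\le T$, the number $W(j)$ is zero exactly when $j$ is even, and $W(T-j)=(-1)^\alpha W(j)$. For odd $j\le T-3$,
\begin{equation}\label{ratio}
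\frac{W(j+2)}{W(j)}=-\frac{N-T+j+1}{N-j-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{char}, $\Phi_n(S)$ is a sum over bijections from $S$ to the characters of $\Z/n$. Of these characters, $N$ are non-trivial on $\Z/2$; call them odd. Group the bijections according to the subfamily $Y\subseteq X$ that receives odd characters, and put $j=|Y|$. The members of $X$ contribute $(-1)^{\varepsilon(Y)}\Phi_N(Y)\Phi_N(X\setminus Y)$.

The other $N-j$ odd characters go to some of the $2\alpha$ added members, and each copy of $(1,0)$ among these contributes $-1$. The signed number of choices is $[z^{N-j}](1+z)^\alpha(1-z)^\alpha$. The unused characters can then be assigned in $(N-j)!\,(N-T+j)!$ ways. This proves the formula.

If $j$ is even, then $N-j$ is odd and $W(j)=0$. If $j$ is odd, put $p=(N-j)/2$ and $q=(N-T+j)/2$. Then $p+q=\alpha$ and
\[
W(j)=(-1)^p\,\alpha!\,\frac{(2p)!}{p!}\,\frac{(2q)!}{q!},
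\]
from which the remaining statements follow.
\end{proof}

For example, take $N=3$ and $X=(1,2)$, with both labels $1$. There is no zero-sum subfamily of odd size, so $x_0^2x_1x_3^2x_5$ is missing from the determinant of order $6$.

We apply the lemma to $X=U\cup V$, with $v$ even and all the $i_j$ odd. The $j$-th selector gets a label $\varepsilon_j$, to be chosen later. The label of $u'$ is chosen so that $\varepsilon(X)\equiv\alpha\pmod 2$, and all other labels are $0$. For odd $y$, put
\begin{equation}\label{lambda}
\lambda_y=\sum_{j:\ i_j+2=y}(-1)^{\varepsilon_j}g(i_j,e_j).
\end{equation}

The zero-sum subfamilies of $X$ of odd size are the unions $E\cup V'$, with $E\subseteq U$ zero-sum and $V'$ a half, and the complements of these unions. By the choice of $\varepsilon(X)$, a subfamily and its complement contribute equally to the sum in Lemma \ref{lW}. If $|V'|=y$, then \eqref{attach} gives
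\[
\Phi_N(E\cup V')=N(y-1)!\,\Psi_E(y),
\]
and there is a similar formula for the complement. Therefore
\[
\Phi_n(S)=2N^2\sum_y\lambda_y\,(y-1)!\,(v-y-1)!\sum_E W(y+|E|)\,\Psi_E(y)\,\Psi_{U\setminus E}(v-y),
\]
where $y$ runs over the odd numbers less than $v$, and $E$ over the zero-sum subfamilies of $U$.

Put $\tau=t/2$. We use \eqref{ratio} to write $W(y+|E|)$ in terms of $W(y)$, and clear denominators. The result is
\begin{equation}\label{main}
\Phi_n(S)=\sum_y\lambda_y\,w(y)\,R(y),
\end{equation}
where
\[
w(y)=\frac{2N^2\,(y-1)!\,(v-y-1)!\,W(y)}{\prod_{0\le h<\tau}(N-y-1-2h)}
\]
is a non-zero rational number, and $R$ is the polynomial
\begin{multline*}
R(y)=\sum_E(-1)^{|E|/2}\,\Psi_E(y)\,\Psi_{U\setminus E}(v-y)\\
\times\prod_{0\le h<|E|/2}(N-T+y+1+2h)\prod_{|E|/2\le h<\tau}(N-y-1-2h).
\end{multline*}
For odd $y\le v-3$ we have
\begin{equation}\label{wratio}
\frac{w(y+2)}{w(y)}=-\frac{y(y+1)(N-T+y+1)}{(v-y-1)(v-y-2)(N-y-t-1)} .
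\end{equation}

We need two facts about $R$. First, each of its summands has degree $D=3\tau$ and leading coefficient $(-1)^\tau$. So
\begin{equation}\label{lead}
[y^D]R(y)=(-1)^\tau\nu ,
\end{equation}
a non-zero number that we can compute. Second, at $y_*=N-t+1$ the factor with $h=\tau-1$ in the last product is zero, and only the summand with $E=U$ survives. So
\begin{equation}\label{value}
R(y_*)=(-1)^\tau P\,\Psi_U(y_*),\qquad P=\prod_{0\le h<\tau}(2N-T-t+2+2h)>0 .
\end{equation}
Since $t\equiv-s\pmod\ell$ and $\ell\nmid N+s$, we have $y_*\not\equiv1\pmod\ell$. Thus $\Psi_U(y_*)$ determines $\per(Q)$ mod $\ell$. Also $|\Psi_U(y_*)|\le n^{2t}$, because it is a sum of at most $2^t$ terms, and \eqref{char} bounds each of them by $n^t$.

Now let $\gamma$ be any integer with $|\gamma|\le n^{2t}$. We shall choose the selectors so that \eqref{main} is a non-zero multiple of $\Psi_U(y_*)-\gamma$. We begin by fixing
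\[
L=9t\lceil\log_2n\rceil,\qquad M=8L,\qquad J=4(D+1)L^2M,
\]
and $y_j=L+3+2j$ for $0\le j\le D$. These numbers are small, $v$ is even, and the $y_j$ are odd and less than $v$. Both $w$ and $R$ are now determined, whatever the selectors may be.

Define the integers
\[
\mu_j=(-1)^{D-j}\binom Dj\Bigl(\nu\prod_{h\ne j}(y_*-y_h)-\gamma P\Bigr),\qquad 0\le j\le D .
\]
By Lagrange interpolation at $y_0,\dots,y_D$, followed by \eqref{lead} and \eqref{value},
\begin{equation}\label{interp}
\begin{split}
\sum_j\mu_jR(y_j)&=2^DD!\,\bigl(\nu R(y_*)-\gamma P\,[y^D]R(y)\bigr)\\
&=(-1)^\tau2^DD!\,\nu P\,\bigl(\Psi_U(y_*)-\gamma\bigr).
\end{split}
\end{equation}
Since $\nu\le2^t$ and $P\le n^\tau$, we have $|\mu_j|\le n^{4t}$.

By \eqref{wratio}, $w(y_{h+1})/w(y_h)=p_h/q_h$, where $p_h$ and $q_h$ are explicit non-zero integers of absolute value at most $n^3$. We want to have
\begin{equation}\label{want}
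\lambda_{y_j}=\mu_j\prod_{0\le h<j}q_h\prod_{j\le h<D}p_h\qquad(0\le j\le D),
\end{equation}
and $\lambda_y=0$ for all other $y$. The right-hand side has absolute value at most $n^{9t}\le2^L$. For $i=y_j-2$ we have $L\le i\le2L$, and so
\[
\frac1{iM}\binom Mi\ge\frac{4^L}{16L^2}\ge2^L .
\]
By Lemma \ref{lV}, the absolute value of the right-hand side of \eqref{want} is a sum of at most $4L^2M$ numbers $g(i,e)$. For each of them we take a selector with the pair $(i,e)$, and give it the label that produces the correct sign in \eqref{lambda}. We do this for every $j$, and add dummies until there are $J$ selectors. Then \eqref{want} holds.

With this choice, $\lambda_{y_j}w(y_j)=\mu_j\,w(y_0)\prod_{h<D}p_h$ for every $j$. Let $b$ be the vector of multiplicities of $S$. Combining \eqref{coef}, \eqref{main} and \eqref{interp}, we obtain
\[
c(b)=0\quad\Longleftrightarrow\quad\Psi_U(y_*)=\gamma .
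\]
The vector $b$ has been constructed from $Q$, $n$, $\ell$ and $\gamma$ in time polynomial in $n$.

To find $\per(Q)$, a nondeterministic machine guesses $\gamma$ for each $\ell$, constructs $b$, and rejects unless the oracle says that $c(b)=0$. At least one branch survives. Every surviving branch knows $\per(Q)$ modulo each $\ell$, and hence knows $\per(Q)$. By Valiant's theorem, $\PsP\subseteq\NP^{\Zero}$.

If $\Zero$ is in the $k$-th level of $\PH$ for orders in $\cN$, then Toda's theorem puts $\PH$ inside the $(k+1)$-st level. Finally, a surviving branch uses only affirmative answers of the oracle. If these have $\NP$ certificates, the machine can guess the certificates too, and $\PsP=\NP$. This completes the proof. \qed

\section*{Proof of Theorem 2}

Now $n$ is arbitrary and $N=n$. We cannot expect exact cancellation, but we can bring two contributions very close to cancelling. We then locate the point where they balance by a search, an idea used for the permanent in \cite{AA}.

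Let $S$ consist of $X=U\cup V$ and $n-T$ zeros. By \eqref{char}, $\Phi_n(S)=(n-T)!\,\Phi_n(X)$. We give all the selectors, other than dummies, the same value $i_j=i$. Let $\lambda$ be the number of halves, and let $y=i+2$ be their size. Define the polynomial
\[
G(z)=\sum_{B,B'}z^{(|B|)}\,(v-z)^{(|B'|)}\,\Phi_n\bigl(U\setminus(B\cup B')\bigr),
\]
summed over ordered pairs of disjoint zero-sum subfamilies of $U$. It has degree $t$ and leading coefficient $\nu$, and $G(0)=\Psi_U(v)$.

A partition of $X$ into zero-sum blocks either keeps $V$ in one block, or separates it into a half and its complement. By \eqref{attach},
\begin{equation}\label{two}
(-1)^v\Phi_n(X)=\lambda\,n^2\,(y-1)!\,(v-y-1)!\,G(y)-n\,(v-1)!\,G(0).
\end{equation}

\begin{lemma}\label{lG}
If $v\ge20t$ and $0\le z\le v/(10t)$, then $\frac34v^{(t)}\le G(z)\le\frac54v^{(t)}$.
\end{lemma}

\begin{proof}
Group the terms according to $E=U\setminus(B\cup B')$, and put $a=|E|$. For fixed $E$, the products $z^{(|B|)}(v-z)^{(|B'|)}$ are non-negative. By the Vandermonde identity for rising factorials, their sum is at most $v^{(t-a)}\le v^{(t)}/v^a$.

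The contribution of $E=\emptyset$ is thus at most $v^{(t)}$. It is at least the term with $B=\emptyset$, which is $(v-z)^{(t)}\ge(1-z/v)^tv^{(t)}\ge\frac9{10}v^{(t)}$.

Now let $a\ge1$. A partition of $E$ into zero-sum blocks has at most $a/k$ blocks, and $k\ge\log_2n$. The sum of $\prod(|B|-1)!$ over all set partitions of $E$ is $a!$. So $|\Phi_n(E)|\le a!\,2^a$. There are at most $t^a/a!$ choices of $E$, so the non-empty $E$ contribute at most $v^{(t)}\sum_{a\ge1}(2t/v)^a\le v^{(t)}/9$ in absolute value.
\end{proof}

Put $l=\lceil\log_2n\rceil$, and fix
\[
L=4tl,\qquad I=L+l+t,\qquad J=1+I^2l .
\]
Let $M$ be $10tI(J+I+2)$ or the next integer, chosen so that $v\not\equiv1\pmod\ell$. These numbers are small. Since $G(0)=\Psi_U(v)$ determines $\per(Q)$ mod $\ell$, it is enough to compute $G(0)$.

We use the $t+1$ values $i=I-t,\dots,I$. For each of them, Lemma \ref{lG} applies at $z=0$ and at $z=y=i+2$. So $G(y)>0$ and $\frac12\le G(0)/G(y)\le2$. By \eqref{coef} and \eqref{two},
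\begin{equation}\label{linear}
b!\,c(b)=K(\lambda-\lambda^*),\qquad \lambda^*=\rho\,\frac{G(0)}{G(y)},\qquad \rho=\frac{(v-1)!}{n\,(y-1)!\,(v-y-1)!},
\end{equation}
where $K$ is non-zero, has a known sign, and does not depend on $\lambda$.

The known number $\rho$ is large:
\[
\rho\ge\frac1n\binom{v-1}{y-1}\ge\frac{2^{y-1}}n\ge2^L .
\]
On the other hand, $\rho\le v^{i+2}/(n\,i!)$. The choice of $M$ gives
\[
\Bigl(\frac{M-i}v\Bigr)^i\ge1-\frac{i(J+i+2)}v\ge\frac12 ,
\]
and therefore
\[
\frac1{iM}\binom Mi\ge\frac{v^{i-2}}{2\,i!}\ge\frac{n\rho}{2v^4}\ge3\rho ,
\]
the last step because $v$ is small. Let $\Lambda$ be the integer part of the left-hand side. Then $0\le\lambda^*\le\Lambda\le M^i$. By Lemma \ref{lV}, every integer $\lambda$ in $[0,\Lambda]$ is the number of halves for some list of $J$ selectors, which we can find in polynomial time.

Either oracle now lets us find $\lambda^*$ to within $5$. With oracle (a), this is bisection, using \eqref{linear}. With oracle (b), we maintain an interval $[p,q]$ with integer ends that contains $\lambda^*$. We ask about the coefficients for $\lambda=p$ and $\lambda=q$, and multiply each answer by its $b!$. This gives estimates of $|K|(\lambda^*-p)$ and $|K|(q-\lambda^*)$, each correct to within a factor of two. If the first estimate is not the larger, then $\lambda^*-p\le4(q-\lambda^*)$, and we may decrease $q$ by $\lfloor(q-p)/5\rfloor$. Otherwise we may increase $p$ by this amount. After $O(\log\Lambda)$ rounds, $q-p<5$.

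Dividing by $\rho$, we know $G(0)/G(y)$ to within $5\cdot2^{-L}$. Hence we know $G(y)/G(0)$ to within $40\cdot2^{-L}$, for $t+1$ consecutive integers $y$. The $t$-th finite difference of these values is $t!\,\nu/G(0)$, which we therefore know to within $\eta=40\cdot2^{t-L}$.

Now $t!\,\nu$ is a known positive integer, and $G(0)$ is a positive integer that is at most $2n^t$, by Lemma \ref{lG}. The resulting estimate of $G(0)$ has error at most $2(2n^t)^2\eta$. This is less than $\frac12$, since $2^L\ge n^{4t}$. Rounding gives $G(0)$ exactly. Doing this for each $\ell$ gives $\per(Q)$, and the theorem follows from Valiant's theorem. \qed

\begin{proof}[Proof of the Corollary]
If (i) fails, then $c(b)^2$ is a $\sP$ function. If (ii) fails, then the number of sequences of coin tosses that lead to the output $b$ is a $\sP$ function, and it is within a factor of two of a known multiple of $c(b)^2$. In either case Stockmeyer's theorem lets us approximate $c(b)^2$ to within a factor of three, and so $|c(b)|$ to within a factor of two, in randomized polynomial time with an $\NP$ oracle. By Theorem \ref{t2}(b) and Toda's theorem, $\PH\subseteq\PsP\subseteq\mathsf{BPP}^{\NP}$. The last class lies in the third level of $\PH$.
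\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Aaronson and A. Arkhipov, \emph{The computational complexity of linear optics}, Theory Comput. \textbf{9} (2013), 143--252.

\bibitem{AB} S. Arora and B. Barak, \emph{Computational Complexity: A Modern Approach}, Cambridge University Press, Cambridge, 2009.

\bibitem{BCDJ} M. Bl\"aser, R. Curticapean, S. Dutta and G. Jindal, \emph{When are monomial symmetric polynomials hard?}, arXiv:2610.25181.

\bibitem{CMMS} L. Colarte, E. Mezzetti, R. M. Mir\'o-Roig and M. Salat, \emph{On the coefficients of the permanent and the determinant of a circulant matrix. Applications}, Proc. Amer. Math. Soc. \textbf{147} (2019), 547--558.

\bibitem{CLS} R. Curticapean, N. Limaye and S. Srinivasan, \emph{On the VNP-hardness of some monomial symmetric polynomials}, Proceedings of FSTTCS 2022.

\bibitem{Dou} P. Doubilet, \emph{On the foundations of combinatorial theory. VII: Symmetric functions through the theory of distribution and occupancy}, Stud. Appl. Math. \textbf{51} (1972), 377--396.

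\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, San Francisco, 1979.

\bibitem{Hall} M. Hall, Jr., \emph{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 584--587.

\bibitem{IPP} C. Ikenmeyer, I. Pak and G. Panova, \emph{Positivity of the symmetric group characters is as hard as the polynomial time hierarchy}, arXiv:2207.05423.

\bibitem{Mal} J. Malenfant, \emph{On the matrix-element expansion of a circulant determinant}, arXiv:1502.06012.

\bibitem{Ore} O. Ore, \emph{Some studies on cyclic determinants}, Duke Math. J. \textbf{18} (1951), 343--354.

\bibitem{Sto} L. Stockmeyer, \emph{On approximation algorithms for $\#$P}, SIAM J. Comput. \textbf{14} (1985), 849--861.

\bibitem{Thomas} H. Thomas, \emph{The number of terms in the permanent and the determinant of a generic circulant matrix}, J. Algebraic Combin. \textbf{20} (2004), 55--60.

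\bibitem{Tichy} M. C. Tichy, M. Tiersch, F. de Melo, F. Mintert and A. Buchleitner, \emph{Zero-transmission law for multiport beam splitters}, Phys. Rev. Lett. \textbf{104} (2010), 220405.

\bibitem{Toda} S. Toda, \emph{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput. \textbf{20} (1991), 865--877.

\bibitem{Val} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\bibitem{YYS} N. Yamaguchi, Y. Yamaguchi and G. Shibukawa, \emph{Principal specialization of monomial symmetric polynomials and group determinants of cyclic groups}, arXiv:2203.14422.

\end{thebibliography}

\end{document}
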